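\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Real Lines and Complex Flats Tangent to Spheres in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $2n-2$ unit spheres in $\R^n$ with centers in a hyperplane can have all $3\cdot2^{n-1}$ common tangent lines real when $n\ge5$, and that the maximum for $n=4$ is $20$. This disproves a conjecture of Sottile and Theobald for every $n\ge4$. We also attain $3\cdot2^{n-1}$ real tangents with pairwise disjoint spheres, and we count the complex $k$-flats tangent to $(k+1)(n-k)$ general spheres for all $k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following enumerative problem.

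\begin{description}
\item[Given] Integers $1\le k<n$, and $d:=(k+1)(n-k)$ spheres in $\R^n$.
\item[Question] How many $k$-flats are tangent to all the spheres, and for which kinds of configurations can these flats all be real?
\end{description}

Here $d$ is the dimension of the space of $k$-flats. Macdonald, Pach, and Theobald~\cite{MPT} treated lines in $\R^3$, and Sottile and Theobald~\cite{ST02} treated lines in every dimension.

\begin{prop}[\cite{ST02}]\label{prop:ST}
Let $n\ge3$. If the centers of $2n-2$ spheres affinely span $\R^n$, then the number of complex common tangent lines is infinite or at most $3\cdot2^{n-1}$. Some such unit spheres have exactly $3\cdot2^{n-1}$ common tangent lines, all real.
\end{prop}

The unit spheres in their construction overlap, and their centers span $\R^n$. It is natural to ask whether either feature is needed.

For centers in a hyperplane, Megyesi~\cite{Me02} obtained $3\cdot2^{n-1}$ real tangents with all but one of the radii equal. Equal radii seemed to behave differently. Megyesi~\cite{Me01} proved that the maximum for four unit spheres in $\R^3$ with coplanar, noncollinear centers is $8$. Sottile and Theobald constructed unit spheres with centers in a hyperplane and $2^n$ real tangents, and they conjectured that $2^n$ is the maximum in every dimension~\cite[Sections 1 and 4]{ST02}. As for disjoint spheres, they answered a question of Fulton by finding four in $\R^3$ with $12$ real tangents~\cite{ST08}.

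Our main result settles both questions in all remaining dimensions. Let $m_n$ be the largest number of real common tangent lines to $2n-2$ unit spheres in $\R^n$ whose centers lie in a hyperplane and which have finitely many complex common tangent lines.

\begin{thm}\label{thm:main}
Suppose $n\ge4$.
\begin{enumerate}
\item[(a)] We have $m_4=20$, and $m_n=3\cdot2^{n-1}$ for $n\ge5$.
\item[(b)] There are $2n-2$ pairwise disjoint closed balls in $\R^n$, with centers in a hyperplane, whose boundary spheres have exactly $3\cdot2^{n-1}$ common tangent lines, all real.
\end{enumerate}
\end{thm}

We also extend the complex count in Proposition~\ref{prop:ST} to flats of every dimension. We count only those complex flats on whose direction space the dot product is nondegenerate; these include all real flats. For $g=2l+\varepsilon$ with $\varepsilon\in\{0,1\}$, define the power series in $y_1,\dots,y_l$
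\[
 \Phi_g:=\frac{2^l}{l!}\prod_{i<j}(y_i-y_j)^2\bigl((y_i-y_j)^2+2y_i+2y_j\bigr)
 \prod_{j}\frac{(16y_j^2+8y_j-3)^{\varepsilon}}{\sqrt{1-4y_j}}\,.
\]
Write $[y^m]$ for the coefficient of $(y_1\cdots y_l)^m$. For $l=0$, both coefficients below equal $1$.

\begin{thm}\label{thm:flats}
Any $(k+1)(n-k)$ spheres in $\R^n$ have at most $N_{k,n}$ isolated complex common tangent $k$-flats, where
\[
 N_{k,n}=\begin{cases}
 2\,(3\cdot2^{n-2k})^{\varepsilon}\,[y^{n-2}]\,\Phi_g\prod_j(y_j+2)
   &\text{with } g=k,\text{ if } n\ge2k+1,\\[3pt]
 (2^{2k+2-n})^{\varepsilon}\,[y^{n-1}]\,\Phi_g
   &\text{with } g=n-k,\text{ if } n\le2k+1.
 \end{cases}
\]
General spheres have exactly this many, and so do general unit spheres.
\end{thm}

For example, $N_{1,n}=3\cdot2^{n-1}$ and $N_{n-2,n}=2\binom{2n-2}{n-1}$ for $n\ge3$, while $N_{2,n}=8\binom{2n-4}{n-2}+4\binom{2n-6}{n-3}$ for $n\ge5$. The analogous problem for general quadrics was solved in~\cite{ST05}. The computation closest to ours is that of Lim and Ye~\cite{LY}. Following~\cite{DFRS}, they used representation theory to find the degree of the Grassmannian embedded by projection matrices.

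Section~2 sets up the equations. We prove Theorem~\ref{thm:main}(b) in Section~3 and Theorem~\ref{thm:main}(a) in Section~4. Section~5 contains the proof of Theorem~\ref{thm:flats} and two questions that we leave open.

\section{Polynomial Formulation with Arbitrary Centers}

For $x,y\in\C^n$, put $x\cdot y:=\sum x_iy_i$ and $x^2:=x\cdot x$. Let $e_1,\dots,e_n$ be the standard basis. We describe a $k$-flat $L$ by a $k\times n$ matrix $V$, whose rows are an orthonormal basis of its direction space, and by the point $p\in L$ with $Vp=0$. The squared distance from $x$ to $L$ is
\begin{equation}\label{eq:f}
 f_L(x)\ =\ x^2-(Vx)^2-2p\cdot x+p^2 .
\end{equation}
The flat is tangent to the sphere with center $c$ and radius $r$ exactly when $f_L(c)=r^2$.

A line is thus a pair $(\pm v,p)$ with $v^2=1$ and $p\cdot v=0$. No common tangent lines are lost in this way if the centers span at least a hyperplane. Indeed, a tangent through a point $p$ with direction $v$ and $v^2=0$ satisfies $v\cdot(p-c)=0$ for each center $c$. Then $v$ is a multiple of a real vector, and so $v=0$.

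The polynomial $f_L$ determines $L$, which is its set of critical points. These polynomials form one orbit $X$ of the connected group $SO(n,\C)\ltimes\C^n$, so $X$ is smooth and irreducible of dimension $d$. Let $\overline X$ be the closure of $\{[f_L:1]\}$ in the projective space of pairs $[F:h]$, where $F$ is a polynomial of degree at most $2$ and $h\in\C$.

\begin{prop}\label{prop:deg}
Let $N$ be the degree of $\overline X$.
\begin{enumerate}
\item[(a)] There are exactly $N$ common tangent $k$-flats to $d$ general spheres, and to $d$ general unit spheres.
\item[(b)] Any $d$ spheres have at most $N$ isolated common tangent $k$-flats, counted with multiplicity. If they have $N$ distinct isolated ones, then they have no others.
\end{enumerate}
\end{prop}

\begin{proof}
Tangency to a sphere is the linear condition $F(c)=r^2h$. The only point on all the hyperplanes $F(c)=h$ is $[1:1]$. It is not in $\overline X$, since on $\overline X$ the quadratic part of $F$ has trace $(n-k)h$. Hence $d$ general such hyperplanes have no common point on $\overline X\setminus X$, which has dimension less than $d$.

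Since $(\nabla f_L)^2=4f_L$, the equations $f(c_i)=1$ define a smooth subvariety of $X\times(\C^n)^d$ of dimension $dn$. By generic smoothness, its general fiber over $(\C^n)^d$ is finite and reduced. So general unit spheres have $N$ simple common tangents. This persists when the radii vary slightly, which proves (a).

Under a general perturbation, an isolated solution of multiplicity $\mu$ splits into $\mu$ solutions. This gives the bound in (b). The last claim holds because a linear section of $\overline X$ has at most $N$ irreducible components, by the refined B\'ezout theorem~\cite[\S12.3]{Fu}.
\end{proof}

For lines and $n\ge3$, Proposition~\ref{prop:ST} now shows that $N=3\cdot2^{n-1}$.

Like the disjoint example in~\cite{ST08}, our real configurations are built around an equilateral triangle. Let $\mathcal T:=\{(2,0),(-1,\sqrt3),(-1,-\sqrt3)\}$.

\begin{lemma}\label{lem:tri}
Let $s>0$ and $\zeta,\omega\in\C^2$. The three equations
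\[
 (\zeta\cdot T)^2+2\omega\cdot T=2s,\qquad T\in\mathcal T,
\]
have the same linear span as the equations
\[
 \zeta_1^2+\zeta_2^2=s,\qquad \omega_1=\tfrac12(\zeta_2^2-\zeta_1^2),\qquad \omega_2=\zeta_1\zeta_2 .
\]
A solution with $\zeta=\sqrt s\,(\cos\theta,\sin\theta)$ has $\omega^2=s^2/4$ and $\omega\cdot\zeta=-\frac12s^{3/2}\cos3\theta$.
\end{lemma}

\begin{proof}
For $T=(T_1,T_2)\in\mathcal T$ we have
\[
 (\zeta\cdot T)^2=2(\zeta_1^2+\zeta_2^2)+(\zeta_1^2-\zeta_2^2)T_1-2\zeta_1\zeta_2T_2 ,
\]
and the functions $1,T_1,T_2$ are linearly independent on $\mathcal T$. The last statement follows by substitution.
\end{proof}

\section{Real Lines Tangent to Disjoint Spheres}

The idea is that a huge sphere resembles a hyperplane at some distance from the other spheres. A line that passes near the other spheres and touches the huge one is almost parallel to this hyperplane, and it can tilt in two ways. This doubles the number of tangents without causing any overlap.

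\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take the following $2n-2$ spheres, all centered in the hyperplane $x_n=0$.
\[
\begin{array}{l|l|l}
 \text{center}&\text{squared radius}&\\ \hline
 (T,0,\dots,0)&11/4&T\in\mathcal T\\
 ze_3&7z^2/8+1/4&\text{three values of }z\\
 z_je_3+e_j&7z_j^2/8+5/4&4\le j\le n-1\\
 R_je_j&(R_j-D_j)^2&4\le j\le n-1
\end{array}
\]
By~\eqref{eq:f}, the second row gives $v_3^2=1/8$, $p_3=0$, and $p^2=1/4$. We orient the line so that $v_3=1/\sqrt8$. The first row then gives the equations of Lemma~\ref{lem:tri}, with $\zeta=(v_1,v_2)$, $\omega=(p_1,p_2)$, and $s=3/4$. The last two rows give
\begin{equation}\label{eq:huge}
\begin{aligned}
 2p_j&=-v_j^2-2z_jv_3v_j,\\
 (R_j^2-R_j)v_j^2-2R_jz_jv_3v_j&=2R_jD_j-D_j^2+\tfrac14 .
\end{aligned}
\end{equation}
Fix $z_j$ and $D_j>0$. For large $R_j$, this system has two real solutions $(v_j,p_j)$, and both tend to $0$ as $R_j\to\infty$.

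We now choose the parameters. The first three balls are disjoint, since $\mathcal T$ has side $2\sqrt3$ and $11/4<3$. The distance from the origin to a ball in the second or third row tends to infinity with $z$ or $z_j$. So we can add these balls one at a time, each disjoint from the earlier ones. Then, for $j=4,\dots,n-1$ in turn, choose $D_j$ so that all earlier balls lie in $\{|x|<D_j\}$. Choose $R_j>D_j$ so that both solutions of~\eqref{eq:huge} have $v_j^2,p_j^2<1/(10n)$. The new ball misses $\{|x|<D_j\}$.

It remains to impose $v^2=1$, $p^2=1/4$, and $p\cdot v=0$. By Lemma~\ref{lem:tri}, these read
\[
 \sum_{j=4}^n v_j^2=\frac18,\qquad \sum_{j=4}^n p_j^2=\frac7{64},\qquad
 \frac{3\sqrt3}{16}\cos3\theta=\sum_{j=4}^n p_jv_j .
\]
For each of the $2^{n-4}$ choices in~\eqref{eq:huge}, the first two equations give two real values each for $v_n$ and $p_n$. By Cauchy--Schwarz, the last sum has absolute value at most $\sqrt{7/512}<3\sqrt3/16$. So there are six values of $\theta$ modulo $2\pi$, all real. In total we have $2^{n-4}\cdot4\cdot6=3\cdot2^{n-1}$ lines.
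\end{proof}

\section{Unit Spheres with Affinely Dependent Centers}

We prove Theorem~\ref{thm:main}(a). After scaling, any common radius will do.

\subsection{Dimension at least five}

Six of the centers will lie near the vertices of a triangular prism. For the exact prism we find two sets of real tangents, each having a quarter of the desired size. Deforming the prism splits one of these sets into three.

Write points of $\R^n$ as $(x_1,y,x_5,\dots,x_n)$ with $y=(x_2,x_3,x_4)$. Let
\[
 Y_0:=\{(\pm\sqrt3,\pm\sqrt3,1),\ (\sqrt3,\pm\sqrt3,-1)\}\subset\R^3 ,
\]
with independent signs, and let $b':=(1,0,0)$ and $b'':=(0,1,0)$. Call a function \emph{affine on} a set if it agrees there with a polynomial of degree at most $1$.

\begin{lemma}\label{lem:prism}
For small $\delta>0$ there are six-point sets $Y_\delta\subset\R^3$, tending to $Y_0$ as $\delta\to0$, with the following properties.
\begin{enumerate}
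\item[(1)] The function $y^2$ is affine on $Y_\delta$.
\item[(2)] The vectors $b\in\C^3$ for which $(b\cdot y)^2$ is affine on $Y_\delta$ form exactly four lines through $0$. These are spanned by $b''$ and by three real vectors that tend to $b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w:=x_2+ix_4$. The set $Y_0$ consists of two copies of a triangle inscribed in the circle $|w|=2$, at heights $x_3=\pm\sqrt3$. To a triangle with vertices $w_j=Re^{i\phi_j}$, associate
\[
 \sigma:=w_1+w_2+w_3,\qquad \kappa:=w_1w_2w_3/R^2 .
\]
Dividing $\prod_j(w-w_j)=0$ by $w$ shows that $w^2=\sigma w+\kappa\bar w+\text{const}$ on the vertices.

The map $(R,\phi_1,\phi_2,\phi_3)\mapsto(\sigma,\kappa)\in\C^2$ is a local diffeomorphism. Indeed, a vector in the kernel of its differential has $\dot R=0$, $\sum\dot\phi_j=0$, and $\sum\dot\phi_jw_j=0$. It vanishes because the $w_j$ are not collinear. So we may move the upper triangle slightly, increasing $\kappa$ by $\delta$ and $\sigma$ by $\delta\mu$, where $\mu:=1+2\cos2\delta$. Let $Y_\delta$ be the resulting set. Then (1) holds, as $y^2$ is constant on each triangle.

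For $b=(b_2,b_3,b_4)\in\C^3$, put $\xi:=b_2+ib_4$ and $\eta:=b_2-ib_4$. Then $2b\cdot y=\eta w+\xi\bar w+2b_3x_3$. On each triangle we get
\[
 4(b\cdot y)^2=(\bar\sigma\xi^2+\kappa\eta^2+4b_3x_3\xi)\,\bar w
  +(\sigma\eta^2+\bar\kappa\xi^2+4b_3x_3\eta)\,w+\text{const}.
\]
This is affine on $Y_\delta$ exactly when the coefficients of $\bar w$ and $w$ are the same for the two triangles, that is, when
\begin{equation}\label{eq:conics}
 \delta(\mu\xi^2+\eta^2)+8\sqrt3\,b_3\xi=0,\qquad
 \delta(\mu\eta^2+\xi^2)+8\sqrt3\,b_3\eta=0 .
\end{equation}
Eliminating $b_3$ gives $(\xi-\eta)(\xi^2-2\xi\eta\cos2\delta+\eta^2)=0$. If $\xi=\eta=0$, then $b$ is a multiple of $b''$. Otherwise we can scale so that $(\xi,\eta)=(e^{i\phi},e^{-i\phi})$ with $\phi\in\{0,\delta,-\delta\}$. For each such $\phi$, the two equations~\eqref{eq:conics} give values of $b_3$ that are both equal and complex conjugate. Hence $b_3$ is real, and $b_3=O(\delta)$.
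\end{proof}

Let $n\ge5$, and set
\[
 r^2:=7+\frac{n-2}{32},\qquad \tau:=\frac1{2(n-4)},\qquad a^2:=\frac7{1-\tau}.
\]
Consider the $2n-2$ spheres of radius $r$ with centers
\[
 (-1,y,0,\dots,0)\ \ (y\in Y_\delta),\qquad 2e_1+2e_4,\qquad \sqrt7\,e_4,\qquad \pm ae_j\ \ (5\le j\le n-1).
\]
All centers lie in $x_n=0$. The use of pairs $\pm ae_j$ to raise the dimension is taken from~\cite{ST02}.

Mark the point $(\sqrt3,\sqrt3,1)$ of $Y_0$ and the three points obtained from it by changing one sign. Mark also the corresponding points of $Y_\delta$. The marked points are affinely independent. For $b\in\R^3$, consider lines with
\[
 v=(v_1,tb,v_5,\dots,v_n).
\]
Let $S(\delta,b)$ be the system consisting of $v^2=1$, $p\cdot v=0$, and the tangency conditions for all spheres except the two given by unmarked points of $Y_\delta$. It has $2n-2$ equations in the $2n-2$ unknowns $v_1,t,v_5,\dots,v_n,p_1,\dots,p_n$.

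We first solve $S(0,b')$, where $v_2=t$ and $v_3=v_4=0$. Subtracting the equations of marked points gives $p_3=p_4=0$. The center $\sqrt7e_4$ then gives $p^2=r^2-7$, and the centers $\pm ae_j$ give $p_j=0$ and $v_j^2=\tau$. Three tangency conditions remain. Their centers have squared norm $8$ and project onto $\mathcal T$ in the $(x_1,x_2)$-plane, so Lemma~\ref{lem:tri} applies with $s=1/2$. The equations for $v^2$, $p^2$, and $p\cdot v$ become
\[
 v_n^2=\tau,\qquad p_n^2=\frac{n-4}{32},\qquad
 \cos3\theta=4\sqrt2\,p_nv_n=\pm\frac1{\sqrt2}.
\]
There are thus $2^{n-4}\cdot2\cdot6$ solutions, all real, and they give $3\cdot2^{n-3}$ lines. At each step we solved an equation with simple roots, so the solutions are simple. Moreover $t\ne0$, because $\sin\theta\ne0$. Exchanging $x_2$ and $x_3$ turns $S(0,b')$ into $S(0,b'')$, so the same conclusions hold for $S(0,b'')$.

Now let $\delta>0$ be small, and let $b$ be one of the four vectors in Lemma~\ref{lem:prism}. By the implicit function theorem, $S(\delta,b)$ has simple real solutions with $t\neq0$ that give $3\cdot2^{n-3}$ lines $\ell$. For each of them, the function $y\mapsto f_\ell(-1,y,0,\dots,0)$ is affine on $Y_\delta$. It equals $r^2$ at the marked points, hence on all of $Y_\delta$. So $\ell$ is tangent to all $2n-2$ spheres. Since $t\ne0$, different vectors $b$ give different lines, and we obtain $3\cdot2^{n-1}$ real common tangents.

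For any complex common tangent, the tangency conditions force $(v_2,v_3,v_4)$ to lie on one of the four lines in Lemma~\ref{lem:prism}(2). A common tangent close to one of ours therefore solves the same system $S(\delta,b)$. Hence our tangents are isolated, and by Proposition~\ref{prop:deg}(b) there are no others. This proves that $m_n=3\cdot2^{n-1}$ for $n\ge5$.

\subsection{Twenty real tangents in dimension four}

Take $r^2=41/10$ and the six centers
\[
 (-1,\pm\sqrt3,\pm1,0),\qquad (2,0,-1,0),\qquad (0,0,2,0).
\]
The alternating sum of the first four tangency conditions gives $v_2v_3=0$.

\smallskip\noindent\emph{Case 1: $v_3=0$.}
Then $p_3=0$ and $p^2=1/10$, and Lemma~\ref{lem:tri} applies with $s=1/2$. We obtain $v_4^2=1/2$, $p_4^2=3/80$, and $\cos3\theta=4\sqrt2\,p_4v_4=\pm\sqrt{3/5}$. This gives exactly $12$ lines, all real.

\smallskip\noindent\emph{Case 2: $v_2=0$ and $v_3\ne0$.}
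The tangency conditions are equivalent to
\begin{gather*}
 p_1=v_1v_3-\tfrac12v_1^2,\qquad p_2=0,\qquad p_3=v_1v_3,\\
 2v_1^2-6v_1v_3-3v_3^2=1,\qquad p^2-4v_3(v_1+v_3)=\tfrac1{10}.
\end{gather*}
Suppose $v_1v_4\neq0$, and put $t:=v_3/v_1$, $D:=2-6t-3t^2$, and $Q:=1-6t-4t^2$. Then $v_1^2=1/D$ and $v_4^2=Q/D$, and $p\cdot v=0$ determines $p_4$. The last equation becomes $G(t)=1/10$, where
\[
 G(t):=\frac1{D^2}\Bigl[(t-\tfrac12)^2+t^2+\frac{(t^2+t-\frac12)^2}{Q}-4t(1+t)D\Bigr].
\]
On the interval where $Q>0$, we have $D=Q+1+t^2>1$, and $G$ tends to $+\infty$ at both ends. This interval contains $-3/2$, $0$, and $1/10$. The bracket equals $-103/16$ at $t=-3/2$ and $-103/10000$ at $t=1/10$, while $G(0)=1/8$. So $G(t)=1/10$ has at least four nonzero roots in the interval. Each root gives two real lines.

The equation $G=1/10$ is nontrivial on the irreducible conic $2v_1^2-6v_1v_3-3v_3^2=1$, and only finitely many points of this conic have $v_1v_4=0$. As $(v_1,v_3)$ determines $v_4^2$ and $p_4^2$, there are finitely many complex solutions. Hence $m_4\ge12+8=20$.

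\subsection{The upper bound in dimension four}

Let $H=\R^3$ be the hyperplane $x_4=0$. Consider unit spheres with centers $c_1,\dots,c_6\in H$, where $c_6=0$. In the spirit of the coplanar case in~\cite{MPT,Me01}, we study the restriction of $f_\ell$ to $H$. This can be real even when $\ell$ is not.

\begin{lemma}\label{lem:imag}
For general centers in $H$, there are finitely many complex common tangents. If one of them is real, then at least four have $v_4,p_4\in i\R$.
\end{lemma}

\begin{proof}
No $f_\ell$ is constant on $H$. So the equations $f(c_i)=1$ define a variety of dimension $6+6\cdot2=18$ in $X\times(\C^3)^6$, and its general fiber over $(\C^3)^6$ is finite.

Six general points of $H$ lie on no sphere, no circular cylinder, and no pair of parallel planes, since these families have at most five parameters. Their affine dependencies $\lambda$ form a plane. Each $\lambda$ gives a quadratic form $u\mapsto\sum\lambda_i(c_i\cdot u)^2$ on $H$, of trace $\sum\lambda_ic_i^2$. This trace is not always zero, as the points lie on no sphere. So a suitable basis of the dependencies gives forms $M_0$ and $M_1$ of traces $0$ and $1$. In general $M_0$ is nonsingular: for the points $\pm e_1,\pm\sqrt2e_2,\pm\sqrt3e_3$ and their translates, it is a multiple of $u_1^2-4u_2^2+3u_3^2$.

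Write $v=(u,v_4)$ and $p=(q,p_4)$. The tangency conditions are $p^2=1$ and
\begin{equation}\label{eq:q}
 2q\cdot c_i=c_i^2-(u\cdot c_i)^2,\qquad 1\le i\le6 .
\end{equation}
The system~\eqref{eq:q} can be solved for $q$ exactly when $M_0(u)=0$ and $M_1(u)=1$. Then $q=q_0+q_2(u)$, with $q_0$ a real vector and $q_2$ a real homogeneous quadratic map. Let $E\subset\R^3$ be the curve $M_0=0$, $M_1=1$. For $u\in E$ with $u^2\ne1$, put
\[
 P(u):=q^2+\frac{(q\cdot u)^2}{1-u^2}.
\]
A point of $E$ with $u^2>1$ and $P(u)=1$ gives two tangents of the required kind, with $v_4=\pm i\sqrt{u^2-1}$ and $p_4=-q\cdot u/v_4$. It suffices to find two such points that are not proportional.

A real tangent gives a point $u_0\in E$ with $u_0^2\le1$. The inequality is strict, since the centers lie on no cylinder. Put $a_1:=u_0/|u_0|$. The form $M_0$ has trace zero on the plane $a_1^\perp$, so it vanishes at the vectors of some orthonormal basis $a_2,a_3$ of this plane. Since $\sum_jM_1(a_j)=1$ and $M_1(a_1)>1$, the form $M_1$ is negative somewhere on the real projective conic $M_0=0$. This conic is a topological circle. The maximal arc around $[u_0]$ on which $M_1>0$ therefore lifts to a path in $E$ through $u_0$ that goes to infinity at both ends. Distinct points of this path are not proportional.

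Follow the path from $u_0$ toward either end. At its last point with $u^2=1$ we have $q\cdot u\ne0$, for otherwise~\eqref{eq:q} would put the centers on a cylinder. So $P\to-\infty$ as we approach this point from beyond. At the end of the path, $u/|u|$ tends to a unit vector $a$, and
\[
 P(u)/|u|^4\ \longrightarrow\ q_2(a)^2-(q_2(a)\cdot a)^2 .
\]
This limit is positive unless $q_2(a)=\nu a$ for some $\nu$. In that case~\eqref{eq:q} gives $2\nu\,a\cdot c_i=-(a\cdot c_i)^2$ in the limit, so the centers would lie on two parallel planes. Hence $P\to+\infty$. Each half of the path thus contains a point with $u^2>1$ and $P(u)=1$.
\end{proof}

Now suppose that six arbitrary unit spheres centered in $H$ have $m\ge21$ real common tangents that are isolated among the complex ones. Their multiplicities sum to at most $24$, so one of them is simple.

Assume first that none of these lines lies in $H$. Move the centers slightly into general position in $H$. The simple tangent stays real, so Lemma~\ref{lem:imag} gives four tangents with $v_4,p_4\in i\R$. Each of the $m$ original lines also has a complex tangent nearby, for which $(v_4,p_4)$ is close to a nonzero real vector. We get $m+4>24$ isolated tangents, contradicting Proposition~\ref{prop:deg}(b).

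So one of the lines, $\ell$, lies in $H$. Reflection in $H$ preserves the six equations and acts by $-1$ on a two-dimensional subspace of the tangent space of $X$ at $\ell$. Hence the Jacobian at $\ell$ has corank $e\ge2$. Locally the system reduces to $e$ equations without linear terms in $e$ variables, so $\ell$ has multiplicity at least $2^e\ge4$. We have shown that $m\ge21$ forces $m=21$, with one line $\ell$ in $H$ and $20$ simple lines.

Choose a real line $\ell'\not\subset H$ close to $\ell$. The gradient of $f_\ell|_H$ is nonzero at each center, so we can move each center slightly within $H$ to distance $1$ from $\ell'$. The new spheres are tangent to $\ell'$, to its mirror image, and to $20$ real lines near the simple ones. These $22$ tangents are isolated, because they arise from isolated solutions by a small perturbation. This contradicts the previous paragraph. Hence $m_4\le20$, which completes the proof of Theorem~\ref{thm:main}. \qed

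\section{Flats Tangent to Spheres}

By Proposition~\ref{prop:deg}, Theorem~\ref{thm:flats} asserts that $\deg\overline X=N_{k,n}$. We realize the coordinate ring of $\overline X$ as the ring of invariants of a complete intersection, and read the degree from its Hilbert series. The classical facts on orthogonal groups used below can be found in~\cite{GW}.

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
We define a graded ring $A$ and a polynomial $F(x)$ with coefficients in $A$.

\smallskip\noindent\emph{Case I: $n\ge2k+1$ and $g=k$.}
Let $V$ be a $g\times n$ matrix of variables of degree $1$, and let $p_1,\dots,p_n,w,h$ have degree $2$. Put
\[
 A:=\C[V,p,w,h]/(VV^{\mathrm T}-hI,\ Vp,\ p^2-wh),\qquad
 F:=hx^2-(Vx)^2-2p\cdot x+w .
\]

\noindent\emph{Case II: $n\le2k+1$ and $g=n-k$.}
Here we describe a flat by equations $Ux+b=0$. The entries of the $g\times n$ matrix $U$ and of $b$ have degree $1$, and $h$ has degree $2$. Put
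\[
 A:=\C[U,b,h]/(UU^{\mathrm T}-hI),\qquad F:=(Ux+b)^2 .
\]

When $h=0$, the relations say that $\gamma$ vectors span a totally isotropic subspace of $\C^n$. Here $\gamma=k+1$ in Case I and $\gamma=n-k$ in Case II, so $n\ge2\gamma-1$ in both cases. The tuples of rank $j$, if there are any, form a set of dimension
\[
 j(n-j)-\tbinom{j+1}2+j\gamma
 \ =\ \gamma n-\tbinom{\gamma+1}2-\tfrac12(\gamma-j)(2n-3j-\gamma-1).
\]
This is at most $\gamma n-\binom{\gamma+1}2$. So the $\binom{\gamma+1}2$ relations, followed by $h$, form a regular sequence. Where $h\ne0$, the relations have independent differentials. Thus $A\subset A[1/h]$ is reduced.

The group $O(g)$ acts on $V$, or on $(U\,|\,b)$, from the left. By the first fundamental theorem, the invariants of such a matrix are generated by the dot products of its columns. So $A^{O(g)}$ is generated by $h$ and the coefficients of $F$, all of degree $2$. Where $h\ne0$, the polynomial $F/h$ ranges over $X$. Hence $A^{O(g)}$ is the homogeneous coordinate ring of $\overline X$, with degrees doubled.

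Write $A^{SO(g)}=A^{O(g)}\oplus A^-$, where reflections act by $-1$ on $A^-$. Multiplication by a nonzero maximal minor of $V$ or $U$ maps each summand into the other. Both maps are injective, as $A$ is reduced and the square of an element of either summand lies in the domain $A^{O(g)}$. So the ratio of the Hilbert series of the two summands tends to $1$ as $t\to1$. The Koszul resolution gives the graded character of $A$, and averaging it over the compact group $SO(g)$ yields
\begin{equation}\label{eq:molien}
 \deg\overline X=\frac12\lim_{t\to1}(1-t^2)^{d+1}
 \int_{SO(g)}\frac{\det(1-t^2S^2\rho)}{\det(1-t\rho)^n}\,\Psi\,d\rho .
\end{equation}
Here $S^2\rho$ is the symmetric square of $\rho$, and in Cases I and II respectively,
\[
 \Psi=\frac{(1-t^4)\det(1-t^3\rho)}{(1-t^2)^{n+2}},\qquad
 \Psi=\frac1{(1-t^2)\det(1-t\rho)} .
\]

Weyl's integration formula turns this into an integral over rotation angles $\vartheta\in[-\pi,\pi]^l$. Its density is the product $\prod_{\alpha>0}|1-e^{i\alpha(\vartheta)}|^2$ over the positive roots, divided by $(2\pi)^l\,2^{l-1+\varepsilon}\,l!$. Substitute $t=e^{-\delta}$ and $\vartheta=\delta x$. As $\delta\to0$, each factor $1-t^ae^{i\beta(\vartheta)}$ is asymptotic to $\delta(a-i\beta(x))$. The powers of $\delta$, including those from $d\vartheta$, multiply to $\delta^{-d-1}$. With $y_j:=(1+x_j^2)/4$, the leading coefficients are
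\begin{align*}
 \textstyle\prod_{\alpha>0}|1-e^{i\alpha}|^2:&\quad \textstyle\prod_{i<j}16(y_i-y_j)^2\prod_j(4y_j-1)^\varepsilon,\\
 \det(1-t^2S^2\rho):&\quad \textstyle2^{l+\varepsilon}\prod_{i<j}16\bigl((y_i-y_j)^2+2y_i+2y_j\bigr)\prod_j16y_j(4y_j+3)^\varepsilon,\\
 \det(1-t\rho):&\quad \textstyle\prod_j4y_j,\\
 \det(1-t^3\rho):&\quad \textstyle3^\varepsilon\prod_j4(y_j+2).
\end{align*}
The limiting integrand has degree $2g-2-n$ in each $y_j$ in Case I, and $2g-4-n$ in Case II. Both degrees are at most $-3$, so it is integrable over $x\in\R^l$. Each factor in the numerator has absolute value at most $\delta|a-i\beta(x)|$. Each factor in the denominator has absolute value at least a constant multiple of this, since $|\delta x_j|\le\pi$. So dominated convergence applies.

Finally, $\frac1{2\pi}\int_\R y^{-j-1}\,dx=2\binom{2j}j$ for $j\ge0$. Thus, for a polynomial $B$ of degree at most $m$,
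\[
 \frac1{2\pi}\int_\R\frac{B(y)}{y^{m+1}}\,dx\ =\ 2\,[y^m]\,\frac{B(y)}{\sqrt{1-4y}} .
\]
Applying this in each variable, we find that~\eqref{eq:molien} equals
\begin{align*}
 &3^\varepsilon\,2^{\,d-n+1+4l^2-2l(n-1)}\,[y^{n-2}]\,\Phi_g\textstyle\prod_j(y_j+2)&&\text{in Case I},\\
 &2^{\,d+4l^2-2l(n+1)}\,[y^{n-1}]\,\Phi_g&&\text{in Case II}.
\end{align*}
The exponents of $2$ simplify to $1+\varepsilon(n-2k)$ and $\varepsilon(2k+2-n)$, as required.
\end{proof}

Table~\ref{tab} lists small values. When $n=2k+1$ both formulas apply, and each gives the entries $12$, $184$, and $7056$. In Case II, replacing $UU^{\mathrm T}$ by $UU^{\mathrm T}+bb^{\mathrm T}$ does not change the character of $A$. So for $n\le2k+1$, the number $N_{k,n}$ is also the degree of the variety of orthogonal projections of rank $n-k$ in $\C^{n+1}$, for which Lim and Ye~\cite{LY} gave a different formula.

\begin{table}[htb]
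\centering
\begin{tabular}{|c||c|c|c|c|c|}\hline
 $n$&3&4&5&6&7\\ \hline\hline
 $k=1$&12&24&48&96&192\\ \hline
 $k=2$&8&40&184&640&2296\\ \hline
 $k=3$&&16&140&992&7056\\ \hline
 $k=4$&&&32&504&5824\\ \hline
\end{tabular}\smallskip
\caption{The number $N_{k,n}$ of $k$-flats tangent to general spheres}\label{tab}
\end{table}

Two questions remain. We do not know whether all $N_{k,n}$ flats can be real when $2\le k\le n-2$. Nor do we know whether spheres that are both disjoint and of equal radius can have $3\cdot2^{n-1}$ real common tangent lines. The case $n=3$ of the second question was raised in~\cite{ST08}.

\end{document}
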